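# Instability and Convergence of High-Order Globally Divergence-Free DG Methods for Ideal MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze globally divergence-free (GDF) discontinuous Galerkin (DG) methods for the full compressible ideal MHD system on periodic Cartesian meshes. First, we show that the standard semidiscrete schemes with Brezzi–Douglas–Marini reconstruction are not $L^2$-stable for MHD for any degree $k\ge2$, although they have no growing modes for the constant-velocity induction equation. For $k\ge3$, the Lax–Friedrichs scheme has modes growing like $e^{\kappa t/h}$ at almost every constant state. Then, we prove that tensor-product spaces make the central scheme stable without any additional term. For every $k\ge0$, in two and three dimensions, the resulting explicit Runge–Kutta method converges to smooth solutions of the nonlinear system under a CFL condition, with the optimal error $O(h^{k+1}+\Delta t^r)$ in the maximum norm.

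## 1. Introduction

We consider the ideal magnetohydrodynamic (MHD) equations
$$
\partial_t\mathbf U+\sum_{j=1}^d\partial_j\mathbf F_j(\mathbf U)=0,\qquad \nabla\cdot\mathbf B=0, \tag{1.1}
$$
on $\Omega=(\mathbb R/\mathbb Z)^d$, $d=2,3$. Here $\mathbf U=(\rho,\rho\mathbf u,\mathcal E,\mathbf B)$, the energy is $\mathcal E=\frac p{\gamma-1}+\frac12\rho|\mathbf u|^2+\frac12|\mathbf B|^2$ with $\gamma>1$, and, with $p^*=p+\frac12|\mathbf B|^2$,
$$
\mathbf F_j=\bigl(\rho u_j,\ \rho u_j\mathbf u-B_j\mathbf B+p^*\mathbf e_j,\ (\mathcal E+p^*)u_j-B_j\,\mathbf u\cdot\mathbf B,\ u_j\mathbf B-B_j\mathbf u\bigr).
$$
We write $\mathbf N$ for the components of $\mathbf U$ other than $B_1,\dots,B_d$, and $c=\sqrt{\gamma p/\rho}$.

GDF-DG methods keep $\mathbf B_h$ in $H(\operatorname{div})$ with zero divergence while remaining explicit and local. The standard constructions are the central scheme of Li, Xu, and Yakovlev [2, 3] and the single-mesh scheme of Fu, Li, and Xu [4]. Both combine $\mathbb P^k$ fluid variables with a Brezzi–Douglas–Marini (BDM) magnetic field. Raviart–Thomas fields on a single mesh are used in [9].

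Stability and error analyses of these methods have concentrated on the linear induction equation. They include a lowest-order theory [5] and von Neumann studies [6]. Recently, Liu, Jiang, and Zhang [1] proved energy stability and order $k+\frac12$ for a corrected and penalized semidiscrete method on triangles, for constant velocity. For (1.1), positivity [7] and entropy inequalities [8] are available for modified schemes. Central DG methods without a constraint are analyzed in [10, 11]. We know of no published error estimate for an explicit GDF-DG method applied to (1.1).

We address the full system and obtain two results.

1. **The BDM schemes are unstable for MHD** (Theorem 3.1). Their magnetic update is a DG method for $\partial_1B_1$ in a space that is strictly smaller than $\mathbb P^k$ when $k\ge2$. This creates no growing mode for the induction equation, but it destabilizes the coupling to sound and entropy waves.
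2. **The central scheme with $\mathbb Q^k$ and Raviart–Thomas spaces converges optimally** (Theorems 4.1 and 5.1). The result is nonlinear, fully discrete, valid in three dimensions, and covers every degree.

Several classical ideas enter the proofs: the separation of physical and spurious DG modes [15], the Majda–Pego test for viscosity matrices [16], Kreiss's use of dissipation to control truncation errors [13], and Strang's method of accurate approximate solutions [14]. A one-dimensional relative of Lemma 2.1 appears in [18].

## 2. The schemes

The primal mesh $C$ is uniform with spacing $h$, and the dual mesh $D$ is its translate by $h/2$ in every coordinate. Integrals are exact and no limiter is used. A jump $[f]$ is the right value minus the left value in the relevant coordinate, and $\{f\}$ is the average.

### 2.1. The BDM schemes

Let $d=2$ and $u_3=B_3=0$, a condition that both schemes preserve. Set $E=u_2B_1-u_1B_2$ and $\operatorname{curl}\phi=(\partial_2\phi,-\partial_1\phi)$. A divergence-free $\mathrm{BDM}_k$ field is a constant plus $\operatorname{curl}\phi_h$, where $\phi_h$ is continuous and belongs on each cell to the serendipity space
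$$
\mathbb S^{k+1}=\mathbb P^{k+1}+\operatorname{span}\{x_1^{k+1}x_2,\ x_1x_2^{k+1}\}.
$$
Its degrees of freedom are vertex values, $\mathbb P^{k-1}$ edge moments, and $\mathbb P^{k-3}$ cell moments [17]. Let $I_S$ be the associated interpolant.

In the **DG scheme** [4], $\mathbf N_h$ is evolved by the $\mathbb P^k$ DG method with the Lax–Friedrichs flux. The speeds are $\alpha_j=|u_j|+c_{f,j}$, maximized locally or globally, where $c_{f,j}$ is the fast speed in direction $j$. The potential satisfies $\partial_t\phi_h=-E_h$. The serendipity function $E_h$ has the cell moments of $E$, and its data on vertical edges, horizontal edges, and vertices are, respectively,
$$
\{E\}+\tfrac{\alpha_1}2[B_2],\qquad \{E\}-\tfrac{\alpha_2}2[B_1],\qquad \tfrac14\sum_{K\ni v}E_K(v)+\tfrac{\alpha_1}2[B_2]-\tfrac{\alpha_2}2[B_1].
$$
These are the rectangular counterparts of the electric fields in [1].

The **central scheme** [2, 3] carries one solution on each mesh. It evolves $\mathbf N_h$ by the $\mathbb P^k$ central DG method and sets
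$$
\partial_t\phi^C=I_S^C\Bigl(-E(\mathbf U^D)+\frac{\phi^D-\phi^C}{\tau h}\Bigr),
$$
and symmetrically for $\phi^D$. Here $\tau h$ is the largest permitted time step.

In both cases, integration by parts recovers the usual updates of the $\mathbb P^k$ normal moments and $[\mathbb P^{k-2}]^2$ cell moments of $\mathbf B_h$.

### 2.2. An equivalent formulation

In one variable, define
$$
\mathsf m(f,g)=\int fg,\qquad \mathsf d(f,g)=-\int fg'-\sum\{f\}[g],\qquad \mathsf j(f,g)=\tfrac12\sum[f][g],
$$
with sums over the nodes of the mesh of $g$. If $f$ is continuous, then $\mathsf d(f,g)=\int f'g$. For the DG scheme with constant $\alpha_j$, set
$$
D_1=\mathsf d\otimes\mathsf m,\quad D_2=\mathsf m\otimes\mathsf d,\quad D_{12}=\mathsf d\otimes\mathsf d,\quad J=\alpha_1\,\mathsf j\otimes\mathsf m+\alpha_2\,\mathsf m\otimes\mathsf j .
$$
For the central scheme, functions are pairs and $(f,g)$ is the mean of the two $L^2$ products. The forms $D_1,D_2,D_{12}$ are then the means of their values on $(f^D,g^C)$ and $(f^C,g^D)$, and $J(f,g)=(2\tau h)^{-1}\int(f^C-f^D)(g^C-g^D)$. In both cases $D_1,D_2$ are skew, and $J$ is symmetric and nonnegative.

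**Lemma 2.1.** *Let $\omega=\partial_1\partial_2\phi_h$ and $\mathbb Y=\partial_1\partial_2\mathbb S^{k+1}=\mathbb P^{k-1}+\operatorname{span}\{x_1^k,x_2^k\}$. Both schemes satisfy*
$$
\begin{aligned}
(\partial_t\mathbf N_h,q)+\textstyle\sum_jD_j(\mathbf F_j^N,q)+J(\mathbf N_h,q)&=0,&&q\text{ piecewise in }\mathbb P^k,\\
(\partial_t\omega,q)+D_{12}(E,q)+J(\omega,q)&=0,&&q\text{ piecewise in }\mathbb Y.
\end{aligned}\tag{2.1}
$$

*Proof.* The first line is the definition of the fluid update. For $q\in\mathbb Y$, integrate $(\partial_1\partial_2f,q)_K$ by parts in both variables. The tangential derivatives of $q$ lie in $\mathbb P^{k-1}$ and $\partial_1\partial_2q\in\mathbb P^{k-3}$, so only the serendipity degrees of freedom of $f$ appear.

Take $f=-\partial_t\phi_h$. The data coming from $E$ give $D_{12}(E,q)$. In the DG scheme, $\frac{\alpha_1}2[B_2]=-\frac{\alpha_1}2[\partial_1\phi_h]$ is continuous along each vertical mesh line and contributes $\frac{\alpha_1}2\int[\omega][q]$ there. Horizontal lines are treated in the same way. In the central scheme, use $(\partial_1\partial_2I_S\phi,q)=(\partial_1\partial_2\phi,q)$ for continuous, piecewise smooth $\phi$. ∎

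For the induction equation with constant velocity, $E=\mathbf u\cdot\nabla\phi_h+\text{const}$, and hence $D_{12}(E,q)=\sum_ju_jD_j(\omega,q)$. Therefore
$$
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\omega\|^2=-J(\omega,\omega)\le0 .
$$
For a dense set of wave vectors, $\omega$ determines $\phi_h$. By continuity of eigenvalues, neither scheme has an exponentially growing mode for this equation, for any $k$.

### 2.3. The tensor-product central scheme

In one variable, let $P$ be the $L^2$ projection onto piecewise $\mathbb P^k$. Let $I$ be the continuous piecewise $\mathbb P^{k+1}$ interpolant matching nodal values and $\mathbb P^{k-1}$ moments. Then $(\partial If,q)=\mathsf d(f,q)$ for piecewise $\mathbb P^k$ functions $q$, so $\partial I=P\partial$ on $H^1$.

For $d=2,3$, let $\Pi_\emptyset,\Pi_i,\Pi_{ij}$ apply $I$ in the listed directions and $P$ in the others. By a *flux* we mean a family $\mathbf F=(\mathbf F_j)$ with $F_j^{B_i}=-F_i^{B_j}$. Define
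$$
\Pi\mathbf U=\bigl(\Pi_\emptyset\mathbf N,\ (\Pi_iB_i)_{i\le d}\bigr),\qquad
\operatorname{div}_h\mathbf F=\Bigl(\sum_j\partial_j\Pi_j\mathbf F_j^N,\ \Bigl(\sum_{j\ne i}\partial_j\Pi_{ij}F_j^{B_i}\Bigr)_{i\le d}\Bigr).
$$
For smooth fluxes, $\operatorname{div}_h\mathbf F=\Pi\operatorname{div}\mathbf F$.

Let $X_h$ be the space of pairs $w=(w^C,w^D)$ in the ranges of $\Pi^C$ and $\Pi^D$. Thus $\mathbf N$ is piecewise $\mathbb Q^k$ and $\mathbf B$ is a Raviart–Thomas field. On pairs, $\operatorname{div}_h$ on each mesh uses the flux from the other mesh. The scheme is
$$
\frac{\mathrm dw}{\mathrm dt}=\mathcal L_h(w):=-\operatorname{div}_h\mathbf F(w)-\frac{Mw}{\tau h},\qquad Mw=(w^C-\Pi^Cw^D,\ w^D-\Pi^Dw^C). \tag{2.2}
$$
This is the construction of [3] with different polynomial spaces, and it is local and conservative. Let $X_h^0\subset X_h$ be the subspace where $\nabla\cdot\mathbf B=0$. Antisymmetry shows that $\operatorname{div}_h$ maps into $X_h^0$, and $\partial I=P\partial$ shows that $M$ preserves $X_h^0$.

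## 3. Instability of the BDM schemes

### 3.1. Main result

Let $L_h$ be the linearization of a scheme of Section 2.1 at a constant planar state, acting on GDF perturbations. We write $\bar{\mathbf u},\bar{\mathbf B}$ for the background fields. The speeds $\alpha_j$ multiply jumps, so they are frozen in $L_h$.

**Theorem 3.1 (Instability).** *Fix $\gamma>1$, $\tau>0$, and $T>0$.*

*(i) Consider the DG scheme with any $k\ge3$, or the central scheme with $k=3$. For almost every constant state there is $\kappa>0$ such that $L_h$ has an eigenvalue with real part at least $\kappa/h$ for all small $h$.*

*Moreover, along a sequence $h\to0$, there are GDF data within $O(e^{-\kappa T/h})$ of that state for which the solution of the nonlinear scheme moves a fixed $L^2$ distance away by time $T$.*

*(ii) For either scheme with $k=2$ and almost every constant state,*
$$
\sup_{0\le t\le T}\|e^{tL_h}\|_{L^2\to L^2}\to\infty\qquad\text{as }h\to0 .
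$$
*For the central scheme, the same holds for every $k\ge2$ at suitable states at rest.*

Every consistent Runge–Kutta method inherits the growing mode in (i) once $\Delta t/h$ is small. Hence no restriction of the form $\Delta t\le\text{const}\cdot h$ ensures stability. The constant $\kappa$ may be very small, and at larger Courant numbers the damping of the time integrator may hide the mode.

### 3.2. The symbol on the physical modes

Set $h=1$ and $\theta=s\mathbf n$, where $|\mathbf n|=1$ and $n_1n_2\ne0$. Put $\mathbf t=(n_2,-n_1)$, $e(y)=e^{i\theta\cdot y}$, and $g_j=(\mathbf n\cdot y)^j/j!$.

A *Bloch wave* equals $e^{i\theta\cdot x_K}f(x-x_K)$ on the cell with center $x_K$, on both meshes in the central case. We identify it with $f$ on $\hat K=[-\frac12,\frac12]^2$. The forms are taken per cell and are antilinear in the second argument. They are analytic in $\theta$, and whenever $f=e$ or $g=e$,
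$$
D_j(f,g)=i\theta_j(f,g),\qquad D_{12}(f,g)=-\theta_1\theta_2(f,g),\qquad J(f,g)=0. \tag{3.1}
$$

The *amplitude* of a GDF wave $\mathbf U$ is $\hat{\mathbf U}=(\mathbf U,e)$. Its magnetic part has the form $b\,\mathbf t$, so we write $\hat{\mathbf U}=(\hat{\mathbf N},b)\in\mathbb C^5$ and $\mathbf e_b=(0,1)$. The exact linearized equations read $\partial_t\hat{\mathbf U}=-isA_{\mathbf n}\hat{\mathbf U}$ with a real matrix $A_{\mathbf n}$.

Let $L$ denote the linearized right-hand side of the scheme, and $E'$ the linearized electric field. The formulas defining $L$ make sense for all piecewise smooth data with a continuous potential. We call a state *regular* if, at $\theta=0$, $L$ is invertible on the discrete GDF waves of zero mean.

**Lemma 3.2.** *Let $k\ge2$ and let the state be regular. For small $s$, $L$ has a five-dimensional invariant subspace, parametrized by the amplitude, on which*
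$$
\mathbf U=\hat{\mathbf U}e-(is)^{k+1}\chi+O(s^{k+2}),\qquad
\partial_t\hat{\mathbf U}=\bigl(-isA_{\mathbf n}+s^{2k}\,\mathbf e_b\Gamma_{\mathbf n}+O(s^{2k+1})\bigr)\hat{\mathbf U}, \tag{3.2}
$$
*locally uniformly in $\mathbf n$. The profile $\chi=(\chi_N,\operatorname{curl}\chi_\phi)$ is the unique zero-mean solution of $L\chi=0$ at $\theta=0$ with $\chi_N\in\hat{\mathbf N}g_{k+1}+[\mathbb P^k]^4$ and periodic $\chi_\phi\in b\,g_{k+2}+\mathbb S^{k+1}$. The row vector $\Gamma_{\mathbf n}$ is real and continuous in $\mathbf n$, and*
$$
\Gamma_{\mathbf n}\hat{\mathbf U}=-\frac{D_{12}(E'(\chi),\psi)+J(\partial_1\partial_2\chi_\phi,\psi)}{n_1n_2}\qquad\text{for any }\psi\in g_k+\mathbb Y, \tag{3.3}
$$
*with the forms evaluated at $\theta=0$.*

*Proof.* Let $P_k$ and $P_{\mathbb Y}$ be the $L^2(\hat K)$ projections onto $\mathbb P^k$ and $\mathbb Y$. Set
$$
\mathcal I\hat{\mathbf U}=\bigl(\hat{\mathbf N}P_ke,\ (is)^{-1}b\operatorname{curl}I_Se\bigr)=\hat{\mathbf U}e+O(s^{k+1}).
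$$
Complete these waves by those whose fluid part has zero mean and whose potential vanishes at the vertices. This gives a basis of the discrete GDF waves that is analytic at $s=0$.

At $s=0$, $L$ annihilates the constants and maps into the zero-mean waves. By regularity, $0$ is a semisimple eigenvalue of multiplicity five. Let $Q_s$ be the spectral projection for the remaining eigenvalues. Consistency gives $L\mathcal I=\mathcal I(-isA_{\mathbf n})+O(s^{k+1})$. Since $L$ has a bounded inverse on the range of $Q_s$, it follows that $Q_s\mathcal I=O(s^{k+1})$. Thus the waves in $\ker Q_s$ satisfy the first expansion in (3.2). The Taylor series of $e$ shows that $\chi$ lies in the stated affine spaces.

Now test (2.1) with $P_ke$ and $P_{\mathbb Y}e$. In the time derivatives these can be replaced by $e$. In the other terms, write them as $e$ minus the projection error. By (3.1), the part $e$ gives the exact equations.

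In the fluid equations, the projection error is $O(s^{k+1})$ and contributes $O(s^{2k+2})$. In the magnetic equation,
$$
e-P_{\mathbb Y}e=(is)^k\psi+O(s^{k+1}),\qquad \psi=g_k-P_{\mathbb Y}g_k .
$$
By (3.1), its pairing with $\hat{\mathbf U}e$ contributes $O(s^{2k+2})$. Its pairing with the profile contributes $-is^{2k+1}$ times the numerator in (3.3), up to $O(s^{2k+2})$. Since $(\omega,e)=is\,n_1n_2\,b$, we obtain the second expansion in (3.2).

Finally, $2k\ge k+2$, so the terms of order $s^{k+1}$ in the scheme give $L\chi=0$. Regularity gives uniqueness, and hence reality and continuity. By (2.1), the numerator in (3.3) vanishes on $\mathbb Y$, so any $\psi\in g_k+\mathbb Y$ may be used. ∎

The fluid dissipation has order $s^{2k+2}$. It therefore cannot compensate for the term of order $s^{2k}$ in (3.2). The next lemma shows that this term acts on sound waves. Its proof is in Appendix A.

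**Lemma 3.3.** *For $k\ge2$, almost every state is regular. For the central scheme, regularity also holds at and near the limiting state $\rho=1$, $\bar{\mathbf u}=\bar{\mathbf B}=0$, $c=0$.*

*In the cases of Theorem 3.1(i), for almost every state there is a unit vector $\mathbf n\parallel\bar{\mathbf B}$ with $\Gamma_{\mathbf n}\mathbf r\ne0$, where $\mathbf r$ is the sound wave with $\mathbf u'=\mathbf n$, $p'=\rho c$, $\rho'=\rho/c$, and $b=0$.*

### 3.3. The proof of Theorem 3.1

Use the variables $(\rho',u_n,u_t,p',b)$, and set $B_n=\bar{\mathbf B}\cdot\mathbf n$ and $B_t=\bar{\mathbf B}\cdot\mathbf t$. The matrix $A^0_{\mathbf n}=A_{\mathbf n}-\bar{\mathbf u}\cdot\mathbf n$ maps these variables to
$$
\Bigl(\rho u_n,\ \frac{p'+B_tb}{\rho},\ -\frac{B_nb}{\rho},\ \rho c^2u_n,\ B_tu_n-B_nu_t\Bigr).
$$
The vector $\mathbf e_b$ leaves the total energy unchanged, so it has $b=1$ and $p'=-(\gamma-1)B_t$.

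*Part (i).* Let $\mathbf n_0$ be the direction in Lemma 3.3, and set $v_A^2=|\bar{\mathbf B}|^2/\rho$. Outside a null set of states, $c\ne v_A$ and $c^2/(c^2-v_A^2)\ne\gamma-1$. The eigenvalue $c$ of $A^0_{\mathbf n_0}$ is then simple. It continues to an eigenvalue $a(\mathbf n)$ whose eigenvector $\mathbf r$ has
$$
u_n=1,\qquad p'=\frac{\rho c^2}a,\qquad b=\frac{aB_t}{a^2-B_n^2/\rho}.
$$
The left eigenvector $\boldsymbol\ell$, normalized by $\boldsymbol\ell\mathbf r=1$, is a positive multiple of the pairing with $\mathbf r$ in the quadratic form $\rho|\mathbf u'|^2+p'^2/(\rho c^2)+b^2$. Hence $\boldsymbol\ell\mathbf e_b$ is a positive multiple of
$$
B_t\Bigl(\frac{a^2}{a^2-B_n^2/\rho}-(\gamma-1)\Bigr),
$$
which changes sign as $\mathbf n$ crosses $\mathbf n_0$. By (3.2), $L$ has an eigenvalue $\lambda$ with
$$
\operatorname{Re}\lambda=s^{2k}(\boldsymbol\ell\mathbf e_b)(\Gamma_{\mathbf n}\mathbf r)+O(s^{2k+1}).
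$$
The factor $\Gamma_{\mathbf n}\mathbf r$ keeps its sign near $\mathbf n_0$. Fix $\mathbf n$ on the appropriate side of $\mathbf n_0$, and then take $s$ small. This gives $\operatorname{Re}\lambda\ge\kappa>0$ on an open set of wave vectors. For small $h$ that set meets $2\pi h\mathbb Z^2$, and rescaling gives the eigenvalue of $L_h$.

For the nonlinear statement, choose an unstable $\theta\in2\pi\mathbb Q^2$. On GDF data with the corresponding period, the deviation from the constant state solves a fixed finite-dimensional system $\dot w=Lw+O(|w|^2)$. Let $\Lambda\ge\kappa$ be its spectral abscissa, and start from $\epsilon$ times the real part of a leading eigenvector.

Duhamel's formula and $\|e^{tL}\|\le Ce^{3\Lambda t/2}$ show that $w$ differs from the linear solution by $O(\epsilon^2e^{2\Lambda t})$ while $\epsilon e^{\Lambda t}$ is small. So $w$ reaches a fixed size by time $\Lambda^{-1}\log(1/\epsilon)$. Rescale by $h$ and take $\epsilon=e^{-\Lambda T/h}$.

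*Part (ii).* Let $\bar B_1\bar B_2\ne0$ and $\mathbf n_0\perp\bar{\mathbf B}$. We first show that
$$
\Gamma_{\mathbf n_0}\hat{\mathbf U}=-\mu b\quad\text{on }\ker A^0_{\mathbf n_0}=\{u_n=0,\ p'=-B_tb\},\qquad\mu>0. \tag{3.4}
$$

For $k=2$, take $\psi=n_1n_2y_1y_2$ in (3.3). We have $\mathsf d(f,y)=0$ for affine $f$. Each monomial of the cubic $E'(\chi)$ is affine in one variable, so $D_{12}(E'(\chi),\psi)=0$. Moreover, $\partial_1\partial_2\chi_\phi\in b\,n_1n_2\psi+\mathbb Y$, and $J(\mathbb Y,\psi)=0$ by parity. This gives (3.4) with $\mu=J(\psi,\psi)>0$.

For the central scheme with any $k\ge2$, take $\rho=1$ and $\bar{\mathbf u}=0$. The symmetry $(x,\mathbf u')\mapsto(-x,-\mathbf u')$ shows that the even-order coefficient $\Gamma_{\mathbf n}$ vanishes on velocities. It also vanishes on pure density perturbations, which have no flux. As $c,|\bar{\mathbf B}|\to0$, the remaining kernel vector tends to $\mathbf e_b$ and $E'\to0$. By (3.3), the value of $\Gamma_{\mathbf n_0}$ on this vector tends to $-J(\psi,\psi)$, where $\psi\in g_k+\mathbb Y$ is $J$-orthogonal to $\mathbb Y$. This limit is negative because $\psi$ is not constant. Thus (3.4) holds for small $c$ and $|\bar{\mathbf B}|$.

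Now fix $\epsilon>0$ and let $s\to0$, choosing $\mathbf n\to\mathbf n_0$ with $B_n=\epsilon s^{2k-1}$. Remove the phase due to $\bar{\mathbf u}\cdot\mathbf n$ and measure time in units of $s^{-2k}$. The matrix in (3.2) becomes $-is^{1-2k}A^0_{\mathbf n_0}$ plus a convergent matrix.

Since $A^0_{\mathbf n_0}$ is diagonalizable with real eigenvalues, averaging shows that solutions starting in its kernel converge, on bounded time intervals, to solutions of the system projected onto that kernel. The left null vectors are $u_t$, $b-B_tp'/(\rho c^2)$, and $\varsigma=p'-c^2\rho'$. With $\delta=B_t^2/(\rho c^2)$, the projected system is
$$
\rho\dot u_t=i\epsilon b,\qquad(1+\delta)\dot b=i\epsilon u_t-\mu\bigl(1+(\gamma-1)\delta\bigr)b,\qquad\dot\varsigma=(\gamma-1)\mu B_t\,b .
$$
Start from $u_t=1$ and $b=\varsigma=0$. The first two equations describe a damped oscillator, so $u_t\to0$ and $|\int_0^\infty b|=\rho/\epsilon$. Hence $|\varsigma|\to(\gamma-1)\mu\rho|B_t|/\epsilon$.

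As $\epsilon$ is arbitrary, any prescribed amplification is exceeded at some fixed time on an open set of wave vectors. Rescaling by $h$ proves (ii). ∎

## 4. Energy stability of the tensor-product scheme

### 4.1. Main result and sketch of the proof

Let $\mathbf U\in C^\infty([0,T]\times\Omega)$ solve (1.1) with $\rho,p>0$. We discretize (2.2) by an explicit Runge–Kutta method of order $r$ whose stability polynomial satisfies
$$
|R(iy)|\le1\ \text{ for small real }y,\qquad|R(-x)|<1\ \text{ for }0<x\le2. \tag{4.1}
$$
This holds for the Taylor polynomials of degree $3,4,7,8,\dots$. It therefore covers SSP-RK3, classical RK4, and extrapolation methods of arbitrarily high order. We take $\Delta t=\nu\tau h$ with any $0<\nu\le1$, and denote one step by $\Psi$.

For a pair $f$ of piecewise $H^2$ functions, consider the numbers $\|f(x_K+h\,\cdot)\|_{H^2(\hat K)}$ over the cells of both meshes, where $\hat K=[-\frac12,\frac12]^d$. Let $\|f\|_h$ be their root mean square and $\|f\|_{h,\infty}$ their maximum. On $X_h$ these norms are uniformly equivalent to the $L^2$ and $L^\infty$ norms. Since $H^2(\hat K)\subset C(\hat K)$, the operator $h\operatorname{div}_h$ is uniformly bounded in both. A smooth function $f$ is identified with the pair $(f,f)$.

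Constants $C,c_0$ depend only on $k$, $d$, $\gamma$, the Runge–Kutta method, and the range of $\mathbf U$. Constants $C'$ may also depend on $\tau$, on the number $K$ below, and on derivatives of $\mathbf U$.

**Theorem 4.1 (Energy stability).** *There is $\tau_0\in(0,1]$, with the same dependence as $C$, such that the following holds for $0<\tau\le\tau_0$. There are norms $\|\cdot\|_t$ on $X_h$, uniformly equivalent to the $L^2$ norm, such that for every $K$ and all small $h$,*
$$
\|\Psi(w)-\Psi(\tilde w)\|_{t+\Delta t}\le(1+C'\Delta t)\|w-\tilde w\|_t
$$
*whenever $w,\tilde w\in X_h^0$ lie within $Kh$ of $\mathbf U(t)$ in $\|\cdot\|_{h,\infty}$.*

*Sketch of the proof.* We split a discrete field into a trigonometric polynomial and a part that $M$ damps strongly. The splitting preserves the divergence constraint, so the continuous symmetrizer applies to the first part. All remaining flux terms are bounded by the dissipation of $M$, and they carry the small factor $\tau$.

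### 4.2. A compatible splitting

Let $T_h$ consist of the trigonometric polynomials with frequencies $|h\xi|\le\theta_0$, and let $P_T$ be the Fourier truncation onto $T_h$. Write $m(hD)$ for the multiplier with symbol $m(h\xi)$, and set $|g|_j=\||hD|^jg\|$.

**Lemma 4.2.** *For small fixed $\theta_0$ there are uniformly bounded real maps $\iota:T_h\to X_h$ and $\mathcal R:X_h\to T_h$ with $\mathcal R\iota=\mathrm{Id}$. They commute with mesh translations and preserve $\nabla\cdot\mathbf B=0$. With $Q=\mathrm{Id}-\iota\mathcal R$, $v=\mathcal Rw$, and $[\![w]\!]^2=|v|_{k+1}^2+\|Qw\|^2$, they have the following properties.*

*(a) $M\iota=\iota\,m(hD)$ and $\mathcal RM=m(hD)\mathcal R$, where $m$ is scalar, analytic, and comparable to $|\theta|^{2k+2}$. On $\ker\mathcal R$ there is a uniformly equivalent Hilbert norm with $\|R(-\nu M)\|_*\le1-c_0\nu$.*

*(b) $\|\iota v-v\|_h+\|\Pi v-v\|_h\le C|v|_{k+1}$ for $v\in T_h$.*

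*(c) $|(w-v,g)|\le C[\![w]\!]\,|g|_k$ for smooth $g$.*

*(d) $\mathcal R\operatorname{div}_h\mathbf F=\operatorname{div}\mathbf F$ for fluxes in $T_h$. For every piecewise $H^2$ flux and every $g\in T_h$,*
$$
\Bigl|(\mathcal R\operatorname{div}_h\mathbf F,g)+\sum_j(\mathbf F_j,\partial_jg)\Bigr|\le Ch^{-1}\|\mathbf F\|_h\,|g|_{k+1}.
$$

*Proof.* The cell centers of the two meshes together form a lattice. We expand pairs in Bloch waves on this lattice, with $\theta=h\xi$ taken modulo $\{2\pi l:l\in\mathbb Z^d,\ \sum l_i\text{ even}\}$. Parseval's identity holds for $\|\cdot\|_h$.

*One variable.* Passing to the other mesh acts on $[-\frac12,\frac12]$ by
$$
(\sigma f)(y)=e^{\pm i\theta/2}f(y\mp\tfrac12),\qquad\pm y>0 .
$$
This is a self-adjoint unitary map that fixes $e=e^{i\theta y}$. Thus $P\sigma$ is Hermitian on $\mathbb P^k$ with spectrum in $[-1,1]$. An eigenvector for $\pm1$ satisfies $\sigma f=\pm f$. Comparing leading coefficients gives $e^{i\theta/2}=\pm1$, and then $f$ is constant.

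On $\mathcal C_\theta=\{f\in\mathbb P^{k+1}:f(\frac12)=e^{i\theta}f(-\frac12)\}$ we have $\partial I\sigma=P\sigma\partial$. The map $\partial:\mathcal C_\theta\to\mathbb P^k$ is bijective for $\theta\notin2\pi\mathbb Z$. By continuity, $I\sigma$ and $P\sigma$ have the same characteristic polynomial for all $\theta$.

For small $\theta$, let $\mu(\theta)$ be the simple eigenvalue of $P\sigma$ near $1$. Let $\varphi$ be the orthogonal projection of $e$ onto its eigenspace, and set $\varphi^*=\varphi/\|\varphi\|^2$. Since $P\sigma Pe=Pe+O(\theta^{k+1})$, the spectral gap gives, with all $y$-derivatives,
$$
\varphi,\ \varphi^*=e+O(\theta^{k+1}),\qquad(e,\varphi^*)=1,\qquad(\varphi,e)=1+O(\theta^{2k+2}). \tag{4.2}
$$
It follows that $1-\mu=\|\varphi-\sigma\varphi\|^2/(2\|\varphi\|^2)$ is comparable to $\theta^{2k+2}$. For the lower bound, note that the $k$th derivative of $\varphi-\sigma\varphi$ on $(0,\frac12)$ is $(1-e^{i\theta/2})\bigl((i\theta)^k+O(\theta^{k+1})\bigr)$.

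The corresponding eigenvector $\tilde\varphi\in\mathcal C_\theta$ of $I\sigma$ is determined by $\tilde\varphi'=i\theta\varphi$. Since $\tilde\varphi(-\frac12)=i\theta(e^{i\theta}-1)^{-1}\int\varphi$, we have $\tilde\varphi=e+O(\theta^{k+1})$. Integration by parts gives $(\tilde\varphi,e)=(\varphi,e)$. The dual eigenfunctionals are
$$
\ell(f)=(f,\varphi^*),\qquad\tilde\ell(f)=\frac{(f',\varphi^*)}{i\theta}=(f,e)+\frac{(f',\varphi^*-e)}{i\theta},
$$
and both are analytic at $\theta=0$. For $f$ continuous on the reference interval,
$$
\ell(P\sigma f)=(\sigma f,\varphi^*),\qquad\tilde\ell(I\sigma f)=\frac1{i\theta}\Bigl(\bigl[(\sigma f)\overline{\varphi^*}\bigr]_{-1/2}^{1/2}-(\sigma f,\partial\varphi^*)\Bigr). \tag{4.3}
$$
Both expressions reduce to $(f,e)$ when $\varphi^*$ is replaced by $e$. By (4.2), they are therefore $(f,e)+O(|\theta|^k)\|f\|_\infty$, and they equal $1$ for $f=e$.

*Several variables.* For $|\theta|\le\theta_0$, let $\iota$ multiply each Fourier coefficient by the tensor product of the $\varphi$'s. Let $\mathcal R$ apply the tensor product of the $\ell$'s. For $B_i$, use $\tilde\varphi$ and $\tilde\ell$ in direction $i$. The relations $\tilde\varphi'=i\theta\varphi$ and $\ell\partial=i\theta\tilde\ell$ show that both maps preserve the constraint. Property (b) follows from (4.2) and polynomial reproduction.

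On each component, the symbol of $\mathrm{Id}-M$ is a tensor product of factors $P\sigma$ and $I\sigma$. This gives $m=1-\prod_i\mu(\theta_i)$. The eigenvalue $1$ of the product occurs only at $\theta\equiv0$, where it is simple. Hence, on $\ker\mathcal R$, the symbol of $M$ is bounded and has spectrum in some interval $[\delta,2]$ with $\delta>0$.

A Schur decomposition followed by a fixed diagonal scaling makes this symbol diagonal up to an error of any prescribed size $\epsilon$. By (4.1), $|R(-\nu x)|\le1-2c_0\nu$ on $[\delta,2]$, and the error changes $R(-\nu M)$ by $O(\nu\epsilon)$. This proves (a).

For $|\theta|\le\theta_0$, the Fourier coefficient of $\iota v-v$ is $O(|\theta|^{2k+2})|\hat v|$. That of $Qw$ is $O(|\theta|^k)$ times its Bloch coefficient, because $\mathcal RQw=0$ and $\ell,\tilde\ell$ differ from $(\cdot,e)$ by $O(|\theta|^k)$. The other frequencies contribute at most $\|w-v\|\,\|g-P_Tg\|$. This proves (c).

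Finally, the Fourier coefficient of $\mathcal R\operatorname{div}_h\mathbf F$ is the sum over $j$ of $i\xi_j$ times a tensor product of the functionals (4.3), applied to the Bloch coefficient of $\mathbf F_j$. The two properties stated after (4.3) give (d). ∎

### 4.3. The proof of Theorem 4.1

Fix $t$ and let $A_j=\mathbf F_j'(\mathbf U(t))$. We use Godunov's symmetrization [12]. Let $H$ be the Hessian of $-\rho\log(p\rho^{-\gamma})$ with respect to $\mathbf U$, let $\Phi=(0,\mathbf B,\mathbf u\cdot\mathbf B,\mathbf u)$, and set $\tilde A_jv=A_jv+\Phi v_{B_j}$. Then $H$ is positive definite and each $H\tilde A_j$ is symmetric.

On the complexification of $X_h$, define
$$
\langle w,w'\rangle=(Hv,v')+(Qw,Qw')_*,\qquad\|w\|_t^2=\langle w,w\rangle,\qquad|\!|\!|w|\!|\!|^2=[\![w]\!]^2+C_1h\|w\|^2,
$$
where $v'=\mathcal Rw'$. The constant $C_1$ is chosen larger than the constants $C'$ in Steps 1 and 2, and $h$ is so small that $C_1h\le1$. Call an operator $G$ *dominated* if
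$$
|\langle Gw,w'\rangle|\le C|\!|\!|w|\!|\!|\,|\!|\!|w'|\!|\!| .
$$

We use two facts about a smooth matrix $A(x)$. First, the Leibniz rule gives, for $v\in T_h$ and each fixed $j\ge0$,
$$
|Av|_j+\|Av-P_T(Av)\|_h\le C\|A\|_\infty|v|_j+C'h\|v\|. \tag{4.4}
$$
Second, $P_TAP_T$ commutes up to $O(h)$ with $g(hD)$ for any Lipschitz scalar symbol $g$. Indeed, the kernel of the commutator is $O\bigl(h|\xi-\xi'||\hat A(\xi-\xi')|\bigr)$.

*Step 1: the flux operator is skew up to a dominated term.* Set
$$
\mathcal Aw=h\operatorname{div}_h(Aw)+h\,\iota P_T(\Phi\,\nabla\cdot v_B).
$$
The last term vanishes on $X_h^0$. Write $Aw=P_T(Av)+\mathbf f$. By Lemma 4.2(b) and (4.4), $\|\mathbf f\|_h\le C|\!|\!|w|\!|\!|$. Since $Q\operatorname{div}_hP_T(Av)=Q(\Pi-\iota)\operatorname{div}P_T(Av)$, we obtain
$$
\|Q\mathcal Aw\|\le C|\!|\!|w|\!|\!| .
$$

Next let $g=P_T(Hv')$, so that $|g|_{k+1}\le C|\!|\!|w'|\!|\!|$. By Lemma 4.2(d),
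$$
h\bigl(\mathcal R\operatorname{div}_h(Aw)-\operatorname{div}(Av),g\bigr)=-\sum_j(w-v,A_j^{\mathsf T}h\partial_jg)+O\bigl(\|\mathbf f\|_h|g|_{k+1}\bigr).
$$
By Lemma 4.2(c) and (4.4), the right side is bounded by $C|\!|\!|w|\!|\!|\,|\!|\!|w'|\!|\!|$. Up to a term with the same bound, $\langle\mathcal Aw,w'\rangle$ therefore equals $h\sum_j(\tilde A_j\partial_jv,g)$. We may also replace $g$ by $Hv'$, since the difference is a product of two high-frequency parts, each controlled by (4.4).

Define the operator $S$ by
$$
\langle Sw,w'\rangle=\frac h2\sum_j\bigl[(H\tilde A_j\partial_jv,v')-(v,H\tilde A_j\partial_jv')\bigr].
$$
It is skew-adjoint and $\|S\|\le C$. Integration by parts now shows that $\mathcal A-S$ is dominated. The commutator bound, applied also to the inverse of $P_THP_T$, gives $|\!|\!|Sw|\!|\!|\le C|\!|\!|w|\!|\!|$.

*Step 2: the relaxation.* The symbol $\sqrt m$ is Lipschitz, so the commutator bound shows that $M$ is dominated. For small $\theta_0$, write $R(-\nu m)=1-\nu m_\nu$. The symbols $m_\nu$ and $\bigl(m_\nu(2-\nu m_\nu)\bigr)^{1/2}$ are Lipschitz uniformly in $\nu$, and the latter is comparable to $|\theta|^{k+1}$. Commuting them with $H$ and using Lemma 4.2(a) gives
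$$
\|R(-\nu M)w\|_t^2\le\|w\|_t^2-c_0\nu[\![w]\!]^2+C'\nu h\|w\|^2. \tag{4.5}
$$

*Step 3: one linear step.* Let $Z=-\nu(M+\tau\mathcal A)$. A dominated operator and its adjoint are bounded in $|\!|\!|\cdot|\!|\!|$. Hence any product of the factors $S$, $M$, $\mathcal A-S$ is dominated, unless it is a power of $S$. Expanding the polynomial $R$ gives
$$
R(Z)=R(-\nu\tau S)+\nu G+\nu\tau G',\qquad\nu G=R(-\nu M)-\mathrm{Id},
$$
with $G$ and $G'$ dominated. By (4.1), $R(-\nu\tau S)$ is a contraction for small $\tau$. It differs from the identity by $O(\nu\tau)$ in $|\!|\!|\cdot|\!|\!|$. Therefore
$$
\|R(Z)w\|_t^2\le\|w+\nu Gw\|_t^2+C\nu\tau|\!|\!|w|\!|\!|^2\le\|w\|_t^2-(c_0-C\tau)\nu[\![w]\!]^2+C'\nu h\|w\|^2,
$$
where we used (4.5). Choose $\tau_0\le c_0/C$. Since $\nu h=\Delta t/\tau$, we obtain $\|R(Z)\|_t\le1+C'\Delta t$.

We also have $R(Z)=R(-\nu M)+O(\nu\tau)$. After decreasing $\tau_0$,
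$$
\|QR(Z)z\|_*\le(1-c_0\nu/2)\|z\|_*,\qquad z\in\ker\mathcal R. \tag{4.6}
$$

*Step 4: the nonlinear step.* If $\|w-\mathbf U(t)\|_{h,\infty}=O(h)$, then $\|\mathcal L_h(w)\|_{h,\infty}=O(1)$. So all stages $w_i,\tilde w_i$ stay within $O(h)$ of $\mathbf U(t)$, and in particular have positive density and pressure. It follows that
$$
\|\mathbf F(w_i)-\mathbf F(\tilde w_i)-A(w_i-\tilde w_i)\|_h\le C'h\|w_i-\tilde w_i\|_h .
$$
All stages lie in $X_h^0$. Induction over the stages gives
$$
\Psi(w)-\Psi(\tilde w)=R(Z)(w-\tilde w)+O\bigl(\Delta t\,\|w-\tilde w\|\bigr).
$$
Since $H$ is Lipschitz in time, the theorem follows. ∎

## 5. Error estimates

### 5.1. Main result

**Theorem 5.1 (Error estimate).** *Let $d\in\{2,3\}$ and $k\ge0$. Let $\mathbf U$ and the Runge–Kutta method be as in Section 4.1, and fix $0<\tau\le\tau_0$. Set $\mathbf U_h^0=\Pi\mathbf U(0)$ and $\mathbf U_h^{n+1}=\Psi(\mathbf U_h^n)$.*

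*For all small $h$ and all $0<\Delta t\le\tau h$, the numerical solution exists for $t_n=n\Delta t\le T$, is globally divergence-free, has positive density and pressure, and satisfies on both meshes*
$$
\max_{t_n\le T}\|\mathbf U_h^n-\mathbf U(t_n)\|_{L^\infty(\Omega)}\le C_T\,(h^{k+1}+\Delta t^r),
$$
*where $C_T$ is independent of $h$ and $\Delta t$.*

### 5.2. Consistency bounds

Let $\varepsilon=h^{k+1}+\Delta t^r\le2h$, and let $\delta_jf=h^{-1}\bigl(f(\cdot+h\mathbf e_j)-f\bigr)$. For a sequence $f=(f^n)$ of pairs, write $f\in\mathcal S(\eta)$ if
$$
\sup_n\|\delta^\alpha f^n\|_h\le C_\alpha\eta\qquad\text{for every multi-index }\alpha,
$$
uniformly in $h$ and $\Delta t$. By the discrete Sobolev inequality, the norm $\|\cdot\|_{h,\infty}$ defines the same classes. Since $H^2(\hat K)$ is an algebra, they obey the usual rules for products and smooth compositions. For sequences in $T_h$, membership means that every Sobolev norm is $O(\eta)$.

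For sequences in $X_h$, write $f\in\mathcal S'(\eta)$ if $f\in\mathcal S(\eta/h)$ and $\mathcal Rf\in\mathcal S(\eta)$. Our operators commute with $\delta$, so Lemma 4.2(a) and (d) give
$$
\operatorname{div}_h,\ h^{-1}M:\ \mathcal S(\eta)\to\mathcal S'(\eta),\qquad\Delta t\,\mathcal S'(\eta)\subset\mathcal S(\eta). \tag{5.1}
$$
Extend $\iota$ to smooth functions by $\iota=\iota P_T$. If every Sobolev norm of $V$ is $O(\eta)$, then
$$
\iota V-V,\quad\Pi V-V,\quad h^{-1}M\iota V\ \in\ \mathcal S(h^{k+1}\eta). \tag{5.2}
$$
The *defect* of a sequence $W$ is $\mathcal D(W)^n=\bigl(W^{n+1}-\Psi(W^n)\bigr)/\Delta t$.

**Lemma 5.2.** *The sequence $W^n=\Pi\mathbf U(t_n)$ satisfies $\mathcal D(W)\in\mathcal S'(\varepsilon)$.*

*Proof.* Let $\mathbf U_i$ be the stages of the Runge–Kutta method applied directly to (1.1), starting from $\mathbf U(t_n)$. They are uniformly smooth, and the local error of that step is $O(\Delta t^{r+1})$ in every Sobolev norm. By (5.1) and (5.2), if a discrete stage satisfies $W_i-\mathbf U_i\in\mathcal S(h^{k+1})$, then
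$$
\mathcal L_h(W_i)+\Pi\operatorname{div}\mathbf F(\mathbf U_i)\in\mathcal S'(h^{k+1}).
$$
By (5.1), the next stage then satisfies the same hypothesis. Summing with the Runge–Kutta weights proves the claim. ∎

**Lemma 5.3.** *Let $W^n\in X_h^0$, $W-\mathbf U\in\mathcal S(h)$, and $\mathcal D(W)\in\mathcal S'(\eta)$ with $\eta\le\varepsilon$. There is a sequence $w\in\mathcal S(\eta)$ in $X_h^0$ with $w^0=0$ and $\mathcal D(W+w)\in\mathcal S'(h\eta)$.*

*Proof.* Let $A^n=\mathbf F'(\mathbf U(t_n))$ and $L_n=-\operatorname{div}_h(A^n\,\cdot)-M/(\tau h)$. Set $R_n=R(\Delta tL_n)$ and $f=\mathcal D(W)$.

For $w\in\mathcal S(\eta)$, the stage increments $w_i$ lie in $\mathcal S(\eta)$, and $\mathbf F(W_i+w_i)-\mathbf F(W_i)-A^nw_i\in\mathcal S(h\eta)$. Thus (5.1) gives
$$
\mathcal D(W+w)^n=f^n+\frac{w^{n+1}-R_nw^n}{\Delta t}\quad\text{modulo }\mathcal S'(h\eta). \tag{5.3}
$$

We first correct the damped part. Define $z^0=0$ and $z^{n+1}=Q(R_nz^n-\Delta t\,f^n)$. Since $\Delta t\|f^n\|=O(\nu\eta)$, (4.6) gives $\|z^n\|=O(\eta)$. The commutator of $\delta^\alpha$ with $QR_n$ is bounded by $O(\nu)$ times lower differences. Induction on $|\alpha|$ therefore gives $z\in\mathcal S(\eta)$. Moreover,
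$$
f^n+\frac{z^{n+1}-R_nz^n}{\Delta t}=\iota g^n,\qquad g^n=\mathcal R\Bigl(f^n-\frac{R_n-\mathrm{Id}}{\Delta t}z^n\Bigr).
$$
By (5.1), $g\in\mathcal S(\eta)$, and its magnetic part is divergence-free.

Next, solve the linear symmetrizable hyperbolic system
$$
\partial_tV+\operatorname{div}\bigl(\mathbf F'(\mathbf U)V\bigr)+\Phi\,\nabla\cdot V_B=-g^n\quad\text{on }(t_n,t_{n+1}),\qquad V(0)=0 .
$$
Energy estimates bound every spatial Sobolev norm of $V$ and $\partial_tV$ by $O(\eta)$. The function $q=\nabla\cdot V_B$ satisfies $\partial_tq+\nabla\cdot(\mathbf uq)=0$, so it vanishes.

With $V^n=V(t_n)$, (5.1) and (5.2) give $L_n\iota V^n=-\iota\operatorname{div}(A^nV^n)$ modulo $\mathcal S'(h\eta)$. In particular, $\Delta tL_n\iota V^n\in\mathcal S(h\eta)$, so the higher powers in $R_n$ contribute only $\mathcal S'(h\eta)$ to the next quotient. Hence
$$
\frac{\iota V^{n+1}-R_n\iota V^n}{\Delta t}=\iota\Bigl(\frac{V^{n+1}-V^n}{\Delta t}+\operatorname{div}(A^nV^n)\Bigr)=-\iota g^n\quad\text{modulo }\mathcal S'(h\eta).
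$$
By (5.3), $w=z+\iota V$ has the required properties. ∎

### 5.3. The proof of Theorem 5.1

Start from Lemma 5.2 and apply Lemma 5.3 three times. This gives $W^n\in X_h^0$ with
$$
W^0=\mathbf U_h^0,\qquad\|W^n-\mathbf U(t_n)\|_{h,\infty}\le C_T\varepsilon,\qquad\|\mathcal D(W)^n\|\le C_Th^2\varepsilon .
$$
Suppose that $\|\mathbf U_h^m-W^m\|_{h,\infty}\le h$ for $m\le n$. Then Theorem 4.1 applies with a fixed $K$, and the discrete Gronwall inequality gives $\|\mathbf U_h^{n+1}-W^{n+1}\|\le C_Th^2\varepsilon$. By the inverse inequality,
$$
\|\mathbf U_h^{n+1}-W^{n+1}\|_{h,\infty}\le C_Th^{2-d/2}\varepsilon,
$$
which is at most $h$ for small $h$. This closes the induction, and the triangle inequality gives the estimate. Positivity follows from uniform closeness to $\mathbf U$. ∎

**Remark 5.4.** Sections 4 and 5 use only the smoothness of the flux, the antisymmetry of its magnetic part, and the existence of $H$ and $\Phi$. The flux may also depend smoothly on $x$. Taking $H=\mathrm{Id}$ and $\Phi=\mathbf u(x)$ covers the three-dimensional induction equation with variable velocity.

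## 6. Concluding remarks

The absence of growing modes for the induction equation does not make a GDF-DG method stable for MHD. The BDM schemes fail from degree two on, whereas the tensor-product central scheme converges optimally for the nonlinear system in every degree.

Our results concern uniform periodic meshes and smooth solutions, and we have not computed $\tau_0$ or $\kappa$. It remains open whether the central BDM scheme has exponentially growing modes for $k\ge4$, and whether the triangular method of [1] stays stable when coupled to the fluid equations.

## Appendix A. Proof of Lemma 3.3

For the DG scheme, reflections allow us to assume $\bar u_1,\bar u_2>0$. Write $\bar{\mathbf B}=\beta\mathbf n$ with $n_1>0$. On each connected set of states where $\beta$ and $n_2$ have fixed signs, the coefficients of $L$, including $\alpha_j$, are real analytic. So are the determinant $\Delta$ that defines regularity and the product $\Delta\,\Gamma_{\mathbf n}\mathbf r$. It suffices to find one state in each such set where they do not vanish. We take $\rho=1$, and $\bar{\mathbf u}=0$ in the central case.

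**Regularity.** Let $a=\bar u_1D_1+\bar u_2D_2+J$ at $\theta=0$. This form is nondegenerate on $\mathbb P^k$ and on $\mathbb Y$, modulo constants. Indeed, a null vector $f$ has $J(f,f)=0$. In the central case, $f$ is then constant. In the DG case, $f$ is continuous and periodic, so $\bar{\mathbf u}\cdot\nabla f=0$. Since $\bar u_1\bar u_2\ne0$, the polynomial $f$ is again constant.

The variables $\rho'$, $\mathbf u'$, and $\pi=p'+(\gamma-1)\bar{\mathbf B}\cdot\mathbf B'$ are constant linear combinations of the fluid unknowns. In these variables, the stationary fluid equations for GDF fields read, for $q\in\mathbb P^k$,
$$
\begin{aligned}
a(\rho',q)+\textstyle\sum_jD_j(u_j',q)&=0,\\
a(u_j',q)+D_j(\pi,q)&=O(\beta),\\
a(\pi,q)+c^2\textstyle\sum_jD_j(u_j',q)&=O(\beta).
\end{aligned}\tag{A.1}
$$
The right sides are linear in $\mathbf u'$ and $\mathbf B'$. The electric field is $E'=\bar{\mathbf u}\cdot\nabla\phi-\beta\,\mathbf u'\cdot\mathbf t$.

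At $c=\beta=0$ the system is triangular, and the fluid block is invertible. For a null vector of the magnetic block, (2.1) shows that $\omega$ is constant, hence zero. Thus $\phi=\phi_1(y_1)+\phi_2(y_2)$. Each $\phi_j'$ is a zero-mean stationary solution of the one-dimensional scheme, and vanishes by the same argument. So all states with small $c$ and $\beta$ are regular.

**Reduction to scalar problems.** Define $\chi^0\in g_{k+1}+\mathbb P^k$, $\psi\in g_k+\mathbb Y$, and $\zeta\in\mathbb P^k$, up to constants, by
$$
a(\chi^0,\mathbb P^k)=0,\qquad a(\mathbb Y,\psi)=0,\qquad a(\zeta,q)=(n_1D_2-n_2D_1)(\chi^0,q)\quad\forall q\in\mathbb P^k. \tag{A.2}
$$
The sound wave has $b=0$, so $\partial_1\partial_2\chi_\phi\in\mathbb Y$. With this choice of $\psi$, (3.3) becomes
$$
\Gamma_{\mathbf n}\mathbf r=\frac{\beta}{n_1n_2}D_{12}(\chi_u\cdot\mathbf t,\psi).
$$
At $\beta=0$, (A.1) gives $\chi_\pi=c\chi^0+O(c^2)$, and then $\chi_u\cdot\mathbf t=c\zeta+O(c^2)$. Letting first $\beta$ and then $c$ tend to zero, it suffices to prove that
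$$
G:=D_{12}(\zeta,\psi)\ne0\qquad\text{at }c=\beta=0 .
$$
By homogeneity, we may take $\mathbf n=(1,\epsilon)$ with small $\epsilon$ of either sign, and use the cell $[-1,1]^2$. Let $L_a$ be the Legendre polynomials. Then $y^a/a!=\kappa_aL_a+\text{lower-order terms}$, with $\kappa_a=1/(2a-1)!!$.

**The DG scheme, $k\ge3$.** Now $\alpha_j=\bar u_j$, and we take $\bar u_1=1$. All forms are block diagonal for the splitting into functions with zero $y_1$-mean and functions of $y_2$ alone. Since $D_{12}$ vanishes on the second block, we work on the first.

On that block, $a$ stays nondegenerate as $\bar u_2\to0$. It therefore suffices to compute $G$ for $a=\mathsf u\otimes\mathsf m$, where, with $[f]=f(-1)-f(1)$,
$$
\mathsf u(f,g)=(\mathsf d+\mathsf j)(f,g)=\int f'g+[f]\,g(-1)=-\int fg'-f(1)[g].
$$
The Radau polynomials $L_a^\pm=L_a\pm L_{a-1}$ satisfy $\mathsf u(L_a^-,\mathbb P^{a-1})=\mathsf u(\mathbb P^{a-1},L_a^+)=0$. Hence, modulo functions of $y_2$,
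$$
\chi^0=\sum_{\substack{a+b=k+1\\a\ge1}}\epsilon^b\kappa_a\kappa_b\,L_a^-\otimes L_b,\qquad
\psi=\sum_{\substack{a+b=k\\a,b\ge1}}\epsilon^b\kappa_a\kappa_b\,L_a^+\otimes L_b .
$$
The only nonzero entries of $\mathsf d$ are $\mathsf d(L_a,L_b)=-\mathsf d(L_b,L_a)=2$ for even $a$ and odd $b<a$.

Write $\zeta=\sum_b\zeta_b\otimes L_b$, and test (A.2) with $g\otimes L_b$, where $g\in\mathbb P^{k-b}$ has zero mean. By orthogonality, only the terms of $\chi^0$ with second index greater than $b$ contribute to $D_2$. So $\zeta_b=O(\epsilon^{b+1})$, and
$$
G=-\tfrac23\epsilon^2\kappa_{k-2}\,\mathsf d(\zeta_1,L^+_{k-2})+2\epsilon\,\kappa_{k-1}\,\mathsf d(\zeta_2,L^+_{k-1})+O(\epsilon^5). \tag{A.3}
$$
To leading order in $\epsilon$, the two relevant equations are
$$
\mathsf u(\zeta_1,g)=\epsilon^2\Bigl(\kappa_{k-1}\int L^-_{k-1}g-\kappa_k\,\mathsf d(L_k^-,g)\Bigr),\qquad
\mathsf u(\zeta_2,g)=-\tfrac13\epsilon^3\kappa_{k-1}\,\mathsf d(L^-_{k-1},g).
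$$
For $g\in\mathbb P^a$, we have $\mathsf d(L^-_{a+1},g)=(-1)^a[g]$ and $\mathsf u(L_a,g)=-[g]$. Let $F=\int_{-1}^yL^-_{k-1}$, which vanishes at both endpoints because $k\ge3$. Then, to leading order,
$$
\zeta_1=\epsilon^2\kappa_{k-1}\Bigl(F-\frac{L_k^-+(-1)^kL_{k-1}}{2k-1}\Bigr)\in\mathbb P^{k-1},\qquad
\zeta_2=\tfrac13(-1)^k\epsilon^3\kappa_{k-1}L_{k-2}.
$$
Set $o_k=1$ for odd $k$ and $o_k=0$ for even $k$. Direct evaluation gives
$$
\begin{aligned}
\mathsf d(F,L^+_{k-2})&=-\tfrac2{2k-3},&\mathsf d(L_k^-,L^+_{k-2})&=2(-1)^k,\\
\mathsf d(L_{k-1},L^+_{k-2})&=2o_k,&\mathsf d(L_{k-2},L^+_{k-1})&=-2o_k .
\end{aligned}
$$
Substituting into (A.3), we obtain
$$
G=\tfrac43\kappa_{k-1}\kappa_{k-2}\,c_k\,\epsilon^4+O(\epsilon^5),\qquad
c_k=\begin{cases}\dfrac1{2k-3}+\dfrac1{2k-1},&k\text{ even},\\[2mm]\dfrac2{2k-3}-\dfrac2{2k-1},&k\text{ odd}.\end{cases}
$$
Since $c_k>0$, we have $G\ne0$ for small $\epsilon\ne0$.

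**The central scheme, $k=3$.** Let $\mathsf s(f,g)=\int(\sigma f)g$, where $\sigma$ is the shift by half a period. Then $a=J$ is a positive multiple of $\mathsf m\otimes\mathsf m-\mathsf s\otimes\mathsf s$. Also $D_1=\mathsf d\otimes\mathsf s$ and $D_2=\mathsf s\otimes\mathsf d$, where now $\mathsf d(f,g)=-\mathsf s(f,g')-f(0)[g]$. We have
$$
\mathsf s(L_1,L_1)=-\tfrac13,\qquad\mathsf s(L_3,L_1)=\tfrac14,\qquad\mathsf d(L_1,L_2)=-\mathsf d(L_2,L_1)=1 .
$$
Only the block of functions with zero mean in each variable matters. On it, parity and (A.2) give, up to $O(\epsilon^2)$,
$$
\psi=\tfrac\epsilon3L_2\otimes L_1,\qquad\chi^0=\tfrac\epsilon{15}\bigl(L_3-\tfrac14L_1\bigr)\otimes L_1,\qquad\zeta=\frac{\epsilon}{45J_0}L_1\otimes L_2,
$$
where $J_0=J(L_1\otimes L_2,L_1\otimes L_2)>0$. Thus $G=-\epsilon^2/(135J_0)+O(\epsilon^3)$, which is nonzero for small $\epsilon\ne0$. ∎

## References

1. Y. Liu, Y. Jiang, and M. Zhang, *Energy stability and error estimates for a globally divergence-free DG method of arbitrary order*, arXiv:2610.39299, 2026.
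2. F. Li, L. Xu, and S. Yakovlev, *Central discontinuous Galerkin methods for ideal MHD equations with the exactly divergence-free magnetic field*, J. Comput. Phys., 230 (2011).
3. F. Li and L. Xu, *Arbitrary order exactly divergence-free central discontinuous Galerkin methods for ideal MHD equations*, J. Comput. Phys., 231 (2012).
4. P. Fu, F. Li, and Y. Xu, *Globally divergence-free discontinuous Galerkin methods for ideal magnetohydrodynamic equations*, J. Sci. Comput., 77 (2018).
5. H. Yang and F. Li, *Stability analysis and error estimates of an exactly divergence-free method for the magnetic induction equations*, ESAIM: M2AN, 50 (2016).
6. D. S. Balsara and R. Käppeli, *Von Neumann stability analysis of globally divergence-free RKDG schemes for the induction equation using multidimensional Riemann solvers*, J. Comput. Phys., 336 (2017).
7. R. Yan, H. Cao, and K. Wu, *Provably positivity-preserving, globally divergence-free central DG methods for ideal MHD system*, arXiv:2508.08913, 2025.
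8. Y. Liu, W. Guo, Y. Jiang, and M. Zhang, *A globally divergence-free entropy stable nodal DG method for conservative ideal MHD equations*, arXiv:2501.06815, 2025.
9. P. Chandrashekar and R. Kumar, *Constraint preserving discontinuous Galerkin method for ideal compressible MHD on 2-D Cartesian grids*, arXiv:2007.13056, 2020.
10. Y. Liu, C.-W. Shu, E. Tadmor, and M. Zhang, *$L^2$ stability analysis of the central discontinuous Galerkin method and a comparison between the central and regular discontinuous Galerkin methods*, ESAIM: M2AN, 42 (2008).
11. M. Peng and K. Wu, *Hidden accuracy and superconvergence analysis of central discontinuous Galerkin methods on overlapping meshes*, arXiv:2606.31931, 2026.
12. S. K. Godunov, *Symmetric form of the equations of magnetohydrodynamics*, Numer. Methods Mech. Contin. Medium, 1972.
13. H.-O. Kreiss, *On difference approximations of the dissipative type for hyperbolic differential equations*, Comm. Pure Appl. Math., 17 (1964).
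14. G. Strang, *Accurate partial difference methods II: Non-linear problems*, Numer. Math., 6 (1964).
15. W. Guo, X. Zhong, and J.-M. Qiu, *Superconvergence of discontinuous Galerkin and local discontinuous Galerkin methods: Eigen-structure analysis based on Fourier approach*, J. Comput. Phys., 235 (2013).
16. A. Majda and R. L. Pego, *Stable viscosity matrices for systems of conservation laws*, J. Differential Equations, 56 (1985).
17. D. N. Arnold and G. Awanou, *The serendipity family of finite elements*, Found. Comput. Math., 11 (2011).
18. B. Cockburn, *The discretizations of the derivative by the continuous Galerkin and the discontinuous Galerkin methods are exactly the same*, arXiv:2509.22587, 2025.
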